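\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\real}{\mathbb{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\bnabla}{\blacktriangledown}
\newcommand{\ve}{\varepsilon}
\newcommand{\tensorg}{\mathbf{g}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}

\title[Optimal rolling without curvature assumptions]{Lifted Hamiltonian systems and optimal rolling without curvature assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C17, 49K15, 70E18, 37J60}
\keywords{Submersions, Hamiltonian systems, Abnormal minimizers, Rolling manifolds}

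\begin{document}

\begin{abstract}
Grong described Hamiltonian systems lifted through a submersion by a generalized magnetic force. He deduced equations for the optimal rolling of two Riemannian manifolds, provided that the difference of their curvature operators is invertible. We study the minimizers that these equations can miss. In dimensions $n\geq 3$, we remove the curvature assumption for an arbitrary metric on one manifold and a generic metric on the other. For real-analytic surfaces, we replace it by a necessary and sufficient condition. We also show that every optimal rolling of such surfaces is of class $C^{1,1/2}$, and that this exponent is sharp. The same sharp exponent is obtained for all three-dimensional real-analytic sub-Riemannian manifolds.
\end{abstract}

\maketitle

\section{Introduction}
A ball rolled on a table between two configurations along a shortest path traces out an elastic curve \cite{Jur93}. Grong \cite{Gro16} placed this fact in a general setting. His main theorem describes a Hamiltonian system lifted through a submersion $\pi:Q\to M$ in terms of the original system and a force built from the curvature of an Ehresmann connection. For the problem of minimizing length, this accounts for the normal extremals. A further argument is needed before it accounts for the minimizers. When $M$ rolls on $\widehat M$ without twisting or slipping, this argument rests in \cite{Gro16} on an assumption {\sf (A)}: the difference of the two curvature operators is invertible in every configuration. This already excludes a torus of revolution rolling on a table.

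Our aim is to pass from extremals to minimizers without such an assumption. For $n=\dim M\geq3$, we show that {\sf (A)} can be dropped for every $\widehat M$ and a generic metric on $M$. For $n=2$, the equations of \cite{Gro16} miss some minimizers for an open set of metrics, and we determine exactly when this happens for real-analytic surfaces. Without any curvature assumption, an optimal rolling of such surfaces is piecewise analytic and of class $C^{1,1/2}$. The exponent is attained by a polynomial graph rolling on a table, so in general an optimal rolling need not have a bounded acceleration. The results for surfaces are cases of a theorem on lifted systems, which is our main result.

Minimizers that are not normal were discovered by Montgomery \cite{Mon94} and studied by Liu and Sussmann \cite{LS95}. Chitour, Jean and Tr\'elat \cite{CJT06} showed that generic distributions of rank at least three have none. Their theorem does not apply to rolling distributions, which are far from generic, but we borrow their use of determinants. For the controllability of rolling, see \cite{BH93,CK10,Gro12}. Concerning regularity, minimizers have no corners \cite{HL16}. Those of analytic three-dimensional structures are semianalytic and $C^1$ by Belotto da Silva, Figalli, Parusi\'nski and Rifford \cite{BFPR22}; see \cite{LPS24} for the metabelian case. The first non-smooth minimizer, of class $C^2$, was found in \cite{CJM25}; see also \cite{Soc25,RSS26}. Recently, Cavallucci, Le Donne and Nicolussi Golo \cite{CLN26} gave a minimizer in dimension three that is $C^{1,1}$ but not $C^2$, and one in dimension four that is exactly $C^{1,1/2}$. They also announce smaller exponents in higher dimensions. In dimension three, we improve both the general regularity and the least regular example to $C^{1,1/2}$, which closes the gap between them. We do not determine the regularity of optimal rollings for non-analytic surfaces, or for non-generic metrics when $n\geq 3$.

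The results on lifted systems are stated in Section~\ref{sec:lifted} and applied to rolling in Section~\ref{sec:rolling}. Their proofs are given in Section~\ref{sec:proofs}.

\section{Minimizers of lifted Hamiltonian systems}\label{sec:lifted}
\subsection{Notation and conventions}
Manifolds are connected, and analytic means real-analytic. Let $(M,\tensorg)$ be a Riemannian manifold and $\pi:Q\to M$ a submersion with $\nu$-dimensional fibers. Let $\calH$ be an Ehresmann connection on $\pi$, that is, a complement to $\ker\pi_*$, and write $hX$ for the horizontal lift of a vector field $X$. Following \cite{Gro16}, put
\[
\calR(X,X')=[hX,hX']-h[X,X'],\qquad \bnabla_XW=[hX,W]\quad (W\text{ vertical}).
\]
The operator $\bnabla$ defines parallel transport of vertical vectors along horizontal curves. By duality, it also transports elements of the annihilator $\Ann(\calH)$. The length of a horizontal curve $q(t)$ is that of $\gamma(t)=\pi(q(t))$. A \emph{minimizer} is a horizontal curve on a compact interval that is shortest among those with the same endpoints. It is always parametrized by arc length.

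\subsection{Normal and abnormal minimizers}
By \cite[Theorem~2.3, Corollary~2.4]{Gro16}, the integral curves of the lifted kinetic energy project to the solutions of
\begin{equation}\label{Lorentz}
\nabla_{\dot\gamma}\dot\gamma=\sharp\,\beta\calR(\dot\gamma,\cdot),\qquad \bnabla_{\dot\gamma}\beta=0,\qquad \beta(t)\in\Ann(\calH)_{q(t)}.
\end{equation}
A minimizer is \emph{normal} if it solves \eqref{Lorentz} for some $\beta$. Horizontal lifts of geodesics solve it with $\beta=0$. We will use four known facts. In the last three, $\calH$ is assumed to be bracket-generating.
\begin{enumerate}[\rm (F1)]
\item Along a minimizer that is not normal, there is a parallel $\beta\neq0$ with $\beta\calR(\dot\gamma,\cdot)=0$ almost everywhere. This is the maximum principle, see \cite[Corollary~2.13]{Gro16}.
\item Such a $\beta$ can be chosen to satisfy the Goh condition $\beta\calR=0$, see \cite{AS99} and \cite[Chapter~12]{ABB20}.
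\item Let $u(t)$ be the control of a minimizer in an orthonormal frame. Any weak limit of $u(t_0+\lambda_jt)$ with $\lambda_j\downarrow0$, on one or both sides of $t_0$, is the control of a unit speed minimizer in the nilpotent approximation at $q(t_0)$, see \cite{Bel96,MPV18}.
\item The one-sided derivatives of a minimizer at an interior time cannot be linearly independent \cite{HL16}.
\end{enumerate}
For an analytic $\calH$, facts (F3) and (F4) are always available, since $\calH$ is bracket-generating on each of its orbits \cite{Nag66}.

\subsection{Curvature and minimizers}
A minimizer is a priori only Lipschitz. Our first result reduces the Goh condition to a statement about smooth curves.

\begin{definition}
Let $\beta_0\in\Ann(\calH)_q$ and let $u_0\in T_{\pi(q)}M$ be a unit vector. The pair $(\beta_0,u_0)$ is \emph{flat} if there is a smooth unit speed curve with initial velocity $u_0$, along which the parallel transport $\beta(t)$ of $\beta_0$ makes $\beta(t)\calR$ vanish to infinite order at $t=0$.
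\end{definition}

\begin{theorem}\label{th:flat}
\begin{enumerate}[\rm (a)]
\item If $\calH$ is not bracket-generating at $q$, then some non-zero $\beta_0\in\Ann(\calH)_q$ forms a flat pair with every unit vector.
\item If $\beta(t)$ is parallel along a unit speed horizontal curve and $\beta(t)\calR\equiv 0$, then $\beta(t)$ belongs to a flat pair for almost every $t$.
\end{enumerate}
\end{theorem}

Now let $M$ be an oriented surface, and let all data be analytic. We consider connections with the following property, locally on $Q$.
\begin{enumerate}[\sf (B)]
\item We have $\calR=f\,\vol\otimes\rho$ for an analytic function $f$ and a nowhere vanishing analytic vertical field $\rho$. If $\beta\in\Ann(\calH)$ is non-zero and $\beta\rho=0$, then the covector $\xi\mapsto\beta\bnabla_\xi\rho$ is non-zero, and $\beta\rho$ stays zero when $\beta$ is transported along the geodesic tangent to the kernel of this covector.
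\end{enumerate}
Property {\sf (B)} is automatic if $\nu=1$. We will see that it also holds for any two analytic surfaces rolling on each other. Put $\Sigma=\{f=0\}$. For $q\in Q$ and small $\xi\in T_{\pi(q)}M$, let $f_q(\xi)$ be the value of $f$ at the end of the horizontal lift from $q$ of $t\mapsto\exp(t\xi)$, $0\leq t\leq1$.

\begin{definition}
A \emph{characteristic arc} is a regular analytic horizontal curve in $\Sigma$. Its \emph{order} is the least order of vanishing of $f_q$ at $0$, as $q$ ranges over the arc. A point $q$ is a \emph{cusp point} if $f_q$ and its differential vanish at $0$, its Hessian has rank one, and its cubic term is non-zero on the kernel of the Hessian.
\end{definition}

\begin{theorem}\label{th:main}
Let $\calH$ be an analytic Ehresmann connection over an analytic Riemannian surface, satisfying {\sf (B)}.
\begin{enumerate}[\rm (a)]
\item Every minimizer solves \eqref{Lorentz} if and only if every characteristic arc of odd order lies over a geodesic.
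\item A minimizer that does not solve \eqref{Lorentz} consists of finitely many points, characteristic arcs and lifts of geodesics. Every minimizer is of class $C^{1,1/2}$, and it is of class $C^{1,1}$ if it meets no cusp point.
\item From every cusp point there starts a minimizer that is not of class $C^{1,\alpha}$ for any $\alpha>1/2$.
\end{enumerate}
\end{theorem}

Thus \eqref{Lorentz} can only fail to describe the minimizers where the curvature changes sign, and bounded acceleration is lost at one type of singularity only. We prove Theorem~\ref{th:flat} in Section~\ref{sec:proofflat} and Theorem~\ref{th:main} in Section~\ref{sec:proofmain}.

\subsection{The special case of one-dimensional fibers}
When $\nu=1$, the proof of the regularity statement does not need the metric on $\calH$ to be lifted from $M$. This gives the following.

\begin{corollary}\label{cor:3D}
Every minimizer of an analytic sub-Riemannian structure of rank two on a three-dimensional manifold is of class $C^{1,1/2}$. The exponent cannot be improved: if $\partial_y$ and $\partial_x+(\frac13y^3-x^3y)\partial_z$ are declared orthonormal on $\real^3$, then a horizontal lift of $y=x^{3/2}$, $0\leq x\leq\ve$, is a minimizer for small $\ve$.
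\end{corollary}

\section{Optimal control of rolling manifolds}\label{sec:rolling}
\subsection{Rolling as a lifted problem}
Let $M$ and $\widehat M$ be oriented Riemannian manifolds of dimension $n\geq2$, with curvature tensors $R$ and $\widehat R$. Let $Q$ be the space of orientation preserving isometries $q:T_xM\to T_{\widehat x}\widehat M$. A curve $q(t)$ over $(\gamma,\widehat\gamma)$ is a \emph{rolling} if it maps $\dot\gamma$ to $\dot{\widehat\gamma}$ and parallel fields to parallel fields. Rollings are the horizontal curves of an Ehresmann connection $D$ on $Q\to M$, and we call its minimizers \emph{optimal rollings}.

Write $R(a\wedge b)=R(a,b)$, and let $\widehat R^q$ be the pull-back of $\widehat R$ by $q$. By \cite[Section~3.3]{Gro16}, elements $\beta\in\Ann(D)_q$ can be identified with pairs $(\Lambda,V)\in\bigwedge^2T_xM\oplus T_xM$ in such a way that
\begin{equation}\label{rollcurv}
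\beta\calR(a,b)=\big\langle(R-\widehat R^q)(\Lambda)a,b\big\rangle,
\end{equation}
while parallel transport is given by
\begin{equation}\label{transport}
\nabla_{\dot\gamma}\Lambda=\dot\gamma\wedge V,\qquad\nabla_{\dot\gamma}V=\widehat R^{q}(\Lambda)\dot\gamma.
\end{equation}
An optimal rolling is therefore normal if and only if some solution of \eqref{transport} satisfies
\begin{equation}\label{rolleq}
\nabla_{\dot\gamma}\dot\gamma=(R-\widehat R^{q})(\Lambda)\dot\gamma.
\end{equation}
Theorem~3.2 of \cite{Gro16} states that this is always so under the assumption
\begin{enumerate}[\sf (A)]
\item $R-\widehat R^q$ is invertible on two-vectors for every $q\in Q$.
\end{enumerate}
The assumption fails whenever this symmetric operator has different signatures at two configurations, and hence for a non-empty open set of metrics. Genericity of a metric will refer to the Whitney $C^\infty$ topology.

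\begin{theorem}\label{th:generic}
Let $n\geq3$ and let $\widehat M$ be arbitrary. The following holds for a residual set of metrics on $M$.
\begin{enumerate}[\rm (a)]
\item $D$ is bracket-generating. In particular, if both manifolds are complete, any two configurations are joined by an optimal rolling.
\item Every optimal rolling solves \eqref{transport} and \eqref{rolleq}.
\end{enumerate}
The same holds for all members of a generic family of metrics with any finite number of parameters. If $\widehat M$ has constant curvature, it holds for an open and dense set of metrics.
\end{theorem}

\subsection{Proof of Theorem~\ref{th:generic}}
We will show that, for a generic metric,
\begin{equation}\label{good}
\text{every flat pair $((\Lambda,V),u)$ satisfies $\Lambda=0$ and $u\wedge V=0$.}
\end{equation}

\subsubsection{Step 1: Reduction to flat pairs}
Assume \eqref{good}. A covector that forms a flat pair with every unit vector is then zero, so $D$ is bracket-generating by Theorem~\ref{th:flat}~(a). If both manifolds are complete, closed balls in $Q$ are compact, and minimizers exist.

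Suppose that an optimal rolling is not normal. By (F2), Theorem~\ref{th:flat}~(b) and \eqref{good}, it carries a non-zero solution of \eqref{transport} with $\Lambda\equiv0$. Then $V$ is parallel and non-zero, and $\dot\gamma=\pm V/\|V\|$ almost everywhere. So $q(t)$ moves within the lift of one geodesic. Being optimal, it does so monotonically. It is therefore normal, a contradiction.

\subsubsection{Step 2: Independence of the equations}
Along a smooth unit speed rolling, use a parallel frame $\mathsf f(t)$ on $M$ and the frame $q(t)\mathsf f(t)$ on $\widehat M$. Let $u(t)\in S^{n-1}$ represent the velocity, and let $G(t)\in\bigwedge^2\real^n$ represent \eqref{rollcurv} for a solution of \eqref{transport}. Fix $k\geq1$, and let $J$ be the bundle of $(k+2)$-jets of metrics on $M$. Then
\[
\Psi=\big(G'(0),\dots,G^{(k)}(0)\big)
\]
is a smooth function of the following data: an element of $J$, the two initial frames, $\Lambda(0)$, $V(0)$ and the $(k-1)$-jet of $u$. These data form a manifold of dimension $\dim J+d+(n-1)k$, where $d$ depends only on $n$. Let $P_1$ be the submanifold where $\Lambda(0)\neq0$, and $P_2$ the one where $\Lambda(0)=0$ and $u(0)\wedge V(0)\neq0$. We claim that $\Psi$ is a submersion on both.

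Represent the data by a metric $\tensorg$ and a short embedded curve $\gamma$. Add to $\tensorg$ a small multiple of $\chi\phi^2\alpha\otimes\alpha$, where $\alpha$ is a one-form, $\chi$ is a function, and $\phi$ is a function vanishing on $\gamma$. The metric and its Christoffel symbols do not change along $\gamma$. Hence neither do $u$, the frames, $\Lambda$ or $V$, since \eqref{transport} involves only the curvature of $\widehat M$. The curvature of $M$ changes along $\gamma$ by a non-zero constant times $\chi\,\omega\otimes\omega$, where $\omega=d\phi\wedge\alpha$. So $G$ changes by a non-zero constant times $\chi\langle\omega,\Lambda\rangle\omega$. Every plane of covectors contains a non-zero covector annihilating $\dot\gamma(0)$, so $\omega$ can be any decomposable two-form at $\gamma(0)$.

On $P_1$, put $\Lambda_*=\Lambda(0)$ and $\chi(\gamma(t))=t^i$. On $P_2$, put $\Lambda_*=u(0)\wedge V(0)$ and $\chi(\gamma(t))=t^{i-1}$. Here $1\leq i\leq k$. In both cases the derivatives of $G$ of order less than $i$ are unchanged at $0$, while $G^{(i)}(0)$ changes by a non-zero constant times $\langle\omega,\Lambda_*\rangle\omega$. These elements span $\bigwedge^2\real^n$. Indeed, if $\Xi$ is orthogonal to all of them, the product of the polynomials $\langle a\wedge b,\Lambda_*\rangle$ and $\langle a\wedge b,\Xi\rangle$ in $(a,b)$ is zero, and so $\Xi=0$. This proves the claim.

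\subsubsection{Step 3: Counting dimensions}
Let $W$ be the disjoint union of the zero sets of $\Psi$ in $P_1$ and $P_2$. Its components have dimension at most
\[
\dim J+d+(n-1)k-\tfrac12n(n-1)k=\dim J+d-\tfrac12(n-1)(n-2)k.
\]
Since $n\geq3$, we can choose $k$ so that this is less than $\dim J-n$. A metric whose jets avoid the image of $W$ in $J$ satisfies \eqref{good}.

Over a coordinate ball, perturb a given metric by polynomials $p$ of degree at most $k+2$. The pairs $(x,p)$ parametrize the jets over the ball, and $p$ ranges over a space of dimension $\dim J-n$. The bad $p$ form a smooth image of an open part of $W$, and so they have measure zero. Using cut-off functions, we see that the metrics avoiding the image of a small compact piece of $W$ form an open and dense set. Countably many pieces cover $W$, which gives a residual set. For families with $l$ parameters, the same argument works once $\dim W<\dim J-n-l$.

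If $\widehat M$ has constant curvature, then $\Psi$ is independent of the frame on $\widehat M$ and rational in the other data. In a chart, the image of $W$ is then the same semialgebraic set in each fiber of $J$. Its closure has the same dimension, and avoiding the closure is an open condition. \qed

\subsection{The two-dimensional case}
Let $K$ and $\widehat K$ be the Gaussian curvatures. Write $\Lambda=-b\,e_1\wedge e_2$ for an oriented orthonormal basis, and define the vertical field $\rho$ by $\beta\rho=b$. By \eqref{rollcurv}, we have $\calR=f\vol\otimes\rho$ with $f=K-\widehat K$. If $\beta\neq0$ and $b=0$, then $V\neq0$, and \eqref{transport} gives $\dot b=-\vol(\dot\gamma,V)$. Along the geodesic tangent to $V$, the equations \eqref{transport} are solved by $\Lambda=0$ and a parallel $V$. Hence {\sf (B)} holds, and Theorem~\ref{th:main} gives the following.

\begin{theorem}\label{th:surfaces}
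Let $M$ and $\widehat M$ be any two analytic surfaces. Define characteristic arcs, their order and cusp points using $f_q(\xi)=K(\exp\xi)-\widehat K(\exp q\xi)$.
\begin{enumerate}[\rm (a)]
\item All optimal rollings solve \eqref{transport} and \eqref{rolleq} if and only if all characteristic arcs of odd order are rollings along geodesics.
\item Every optimal rolling is piecewise analytic and of class $C^{1,1/2}$.
\item All optimal rollings are of class $C^{1,1}$ if and only if there is no cusp point.
\end{enumerate}
\end{theorem}

\begin{example}
Condition (a) holds whenever $K\geq\widehat K$ on $M\times\widehat M$, since no order is then odd. If $\widehat K$ is constant, it says that $K-\widehat K$ changes sign only across geodesics. It therefore holds for every analytic convex body on a table, and it fails for a torus of revolution.
\end{example}

\begin{example}\label{ex:graph}
Let $M$ be the graph of $\frac12y^2+\frac12x^2y^2-\frac1{20}x^5$ and let $\widehat M$ be the plane. Then $K$ is a positive multiple of $(1-3x^2)y^2-(1+x^2)x^3$, so the configurations over the origin are cusp points. By Lemma~\ref{lemma:min} below, rolling along
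\[
y=x^{3/2}\sqrt{(1+x^2)/(1-3x^2)},\qquad0\leq x\leq\ve,
\]
is optimal for small $\ve$. This rolling is not $C^{1,\alpha}$ for any $\alpha>1/2$.
\end{example}

\begin{remark}
Neither hypothesis of Theorem~\ref{th:generic} can be omitted.
\begin{enumerate}[\rm (a)]
\item Multiply both surfaces of Example~\ref{ex:graph} by $\real^{n-2}$. A rolling from a product configuration projects to a rolling of the surfaces that is no longer. The example thus stays optimal in every dimension, and it does not solve \eqref{rolleq}.
\item Let $n=2$ with smooth metrics. Suppose that $f=0$ and $df|_D\neq0$ at a configuration, and that the rolling in $\Sigma$ through it has non-zero geodesic curvature. Short pieces of this rolling are optimal, by \cite{LS95} or by the proof of Lemma~\ref{lemma:min}~(i). They do not solve \eqref{rolleq}, whose right-hand side vanishes on $\Sigma$. For any $\widehat M$, this situation can be arranged by choosing the $2$-jet of $K$ at a point, and it persists under $C^4$-small changes of the metrics.
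\end{enumerate}
\end{remark}

\section{Proofs}\label{sec:proofs}
\subsection{Proof of Theorem~\ref{th:flat}}\label{sec:proofflat}
Let $X_1,\dots,X_n$ be a local orthonormal frame on $M$. For (a), let $\beta_0\neq0$ annihilate all horizontal fields and their iterated brackets at $q$. Along a smooth curve with velocity field $X$, the $k$-th derivative of $\beta\calR(X_i,X_j)$ is $\beta\bnabla_X^k\calR(X_i,X_j)$. The field $\bnabla_X^k\calR(X_i,X_j)$ is a sum of such brackets, so the derivative vanishes at $t=0$.

For (b), note that parallel transport lifts $X_i$ to a vector field $Y_i$ on $\Ann(\calH)$, and that $\dot\beta=\sum_iu_iY_i$ with $|u|=1$. Let $\mathcal A$ be the smallest unital ring of functions that contains $G_{ij}(\beta)=\beta\calR(X_i,X_j)$ and is closed under the $Y_i$. It is countable. The derivative of a Lipschitz function vanishes almost everywhere on its zero set. Hence, for almost every $t_0$, the unit vector $u(t_0)$ is orthogonal to the gradients $(Y_i\phi)_i$ at $\beta_0=\beta(t_0)$ of all functions in
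\[
\mathfrak p=\{\phi\in\mathcal A:\phi(\beta_0)=0\}.
\]
Choose $\phi_1,\dots,\phi_d\in\mathfrak p$ whose gradients at $\beta_0$ form a basis of the span of these gradients. Then $d<n$. Cramer's rule gives $w_1,\dots,w_n\in\mathcal A$, not all zero at $\beta_0$, such that $Z=\sum_iw_iY_i$ annihilates $\phi_1,\dots,\phi_d$. So $Z\phi(\beta_0)=0$ for every $\phi\in\mathfrak p$, that is, $Z\mathfrak p\subseteq\mathfrak p$. It follows that $Z^kG_{ij}(\beta_0)=0$ for all $k$. The integral curve of $Z/|w|$ through $\beta_0$ gives a flat pair. \qed

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:proofmain}
We first show by the Newton--Puiseux method that a minimizer which is not normal is locally given by a Puiseux series. This works because the motion in the fiber is an integral of $f$, and so is smaller than $f$ itself. We then restrict the exponents by cutting the curve and repairing its endpoint, a strategy that goes back to \cite{LM08,HL16}. Finally, we prove minimality in the remaining cases. There we use the peak estimate for Lipschitz functions from \cite{LS95}.

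\subsubsection{Representation in local coordinates}
Fix $q_0\in Q$ and analytic coordinates $(x,y)$ centered at $\pi(q_0)$. Take coordinates $z\in\real^\nu$ on the fiber, centered at $q_0$. Extend them by horizontal lifts along the $x$-axis and then along the lines $x=\mathrm{const}$. After absorbing a non-vanishing factor in $\rho$, horizontal curves are given by
\begin{equation}\label{coord}
\dot z=a(x,y,z)\dot x,\qquad a(x,0,z)=0,\qquad\partial_ya=f\rho.
\end{equation}
Put $f_0(x,y)=f(x,y,0)$. If $f_0\equiv0$, then $z=0$ is an integral surface of $\calH$, and short minimizers from $q_0$ are lifts of geodesics. Otherwise, let $m$ be the order of $f_0$ at the origin. By Gr\"onwall's inequality, $z=O(t^{m+2})$ on horizontal curves of length $t$ from $q_0$. So $f_0$ and $f_{q_0}$ have the same Taylor expansion up to degree $m+1$. In particular, a characteristic arc lying over the $x$-axis has order $k$ exactly when $y^k$ is the highest power of $y$ dividing $f_0$.

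Let $\beta\neq0$ be parallel along a unit speed horizontal curve from $q_0$, and put $b(t)=\beta(t)\rho$. If $b(0)=0$, choose the geodesic in {\sf (B)} as the $x$-axis. Then
\begin{equation}\label{best}
b(t)=(U+o(1))\,y(t)+O\Big(\int_0^t|y|\Big),\qquad U\neq0.
\end{equation}
To see this, construct coordinates $(x,y,\tilde z)$ as above for the connection on $\Ann(\calH)\to M$ given by parallel transport. By {\sf (B)}, the function $\beta\rho$ vanishes on $y=\tilde z=0$ and has non-zero $y$-derivative, while $\dot{\tilde z}=O(|y|)$.

If $b\equiv0$, then \eqref{best} forces $y=0$ near $t=0$. By duality, we obtain:
\begin{enumerate}[\sf (S)]
\item On a regular horizontal arc that does not lie over a geodesic, the values of $\rho$, transported to a common point, span the vertical space.
\end{enumerate}

A \emph{branch} is a convergent real Puiseux series $Y(x)=O(x)$, $x\geq0$. Its lift $Z_Y$ solves $Z_Y'=a(x,Y,Z_Y)$, $Z_Y(0)=0$, and is again a convergent Puiseux series. Put $f_Y(x,\eta)=f(x,Y(x)+\eta,Z_Y(x))$. For a horizontal curve with $x\geq0$, write $w=y-Y(x)$ and $e=z-Z_Y(x)$. By \eqref{coord},
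\begin{equation}\label{dev}
\dot e=(A+O(|e|))\dot x,\qquad A=\int_0^w(f\rho)(x,Y+\eta,Z_Y)\,d\eta,
\end{equation}
and $f(q)=f_Y(x,w)+O(|e|)$. If $f_Y\not\equiv0$ and $r>0$ is rational, there are an exponent $\sigma$ and a non-zero polynomial $\varphi=\varphi_{Y,r}$ such that
\[
f_Y(x,x^r\eta)=x^\sigma(\varphi(\eta)+o(1)),
\]
locally uniformly in complex $\eta$. For a curve from $q_0$ with bounded speed and $x(t)\asymp t$, Gr\"onwall's inequality gives
\begin{equation}\label{small}
w=O(x^r)\quad\Longrightarrow\quad e=O(x^{\sigma+r+1}).
\end{equation}

\subsubsection{Minimizers follow branches}
\begin{lemma}\label{lemma:NP}
Let $r\geq1$ and let $c$ be a real root of $\varphi_{Y,r}$ of multiplicity $k$. There is a branch $Y_1=Y+cx^r+o(x^r)$ with $\partial_\eta^{k-1}f_{Y_1}(x,0)=0$. For $r'>r$, every non-zero root of $\varphi_{Y_1,r'}$ has multiplicity less than $k$.
\end{lemma}

\begin{proof}
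Write $x=\tau^p$, with $p$ such that $Y$, $x^r$ and $x^\sigma$ are analytic in $\tau$. The functions
\begin{align*}
F&=x^{-\sigma}f(x,Y+x^r\eta,Z_Y+x^\sigma\zeta),\\
\Theta&=x^{-\sigma}\big(a(x,Y+x^r\eta,Z_Y+x^\sigma\zeta)-a(x,Y,Z_Y)\big)
\end{align*}
are analytic in $(\tau,\eta,\zeta)$. For $\Theta$, this uses $\partial_ya=f\rho$. Since $F(0,\eta,0)=\varphi(\eta)$, we can solve $\partial_\eta^{k-1}F=0$ by an analytic function $\eta(\tau,\zeta)$ with $\eta(0,0)=c$. Substitute it in $\Theta$. The condition for horizontality is $(x^\sigma\zeta)'=x^\sigma\Theta$, which we write as
\[
\zeta(\tau)=p\tau^p\int_0^1\lambda^{p\sigma+p-1}\,\Theta\big(\lambda\tau,\zeta(\lambda\tau)\big)\,d\lambda.
\]
The right-hand side is a contraction on small holomorphic functions on a small disc, and it preserves real functions. Its fixed point satisfies $\zeta=O(x)$ and gives $Y_1=Y+x^r\eta(\tau,\zeta(\tau))$.

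We have $f_{Y_1}(x,x^r\eta)=x^\sigma(\varphi(c+\eta)+o(1))$. Hence the coefficient of $\eta^j$ in $f_{Y_1}$ has order at least $\sigma-jr$ in $x$, with equality for $j=k$. For $r'>r$, the polynomial $\varphi_{Y_1,r'}$ therefore has degree at most $k$. It has no term of degree $k-1$, so it is not a multiple of $(\eta-c')^k$ with $c'\neq0$.
\end{proof}

\begin{lemma}\label{lemma:tame}
Let $q(t)$ be a minimizer from $q_0$, with a parallel $\beta\neq0$ such that $f(q(t))b(t)\equiv0$. Then an initial piece of $q(t)$ is the lift of a geodesic or, in suitable coordinates, the lift of a branch, contained in $\Sigma$.
\end{lemma}

\begin{proof}
We may assume that $f_0\not\equiv0$. Let $f^{(m)}$ be its leading homogeneous part, and choose the $y$-axis so that $f^{(m)}(0,1)\neq0$. If $b(0)=0$, choose the $x$-axis as in \eqref{best}. If $b(0)\neq0$, the curve stays in $\Sigma$ for small $t$.

\emph{Step 1: We may assume that $x(t)\asymp t$.} Let $\xi(t)$ be a uniform limit of $\gamma(\lambda_jt)/\lambda_j$ with $\lambda_j\downarrow0$. By \eqref{best} and the equation $fb=0$, it lies in $\{yf^{(m)}=0\}$. This is a finite union of lines through $0$, not including the $y$-axis. Let $\hat X_1,\hat X_2$ be the frame of the nilpotent approximation. Since $\xi$ only moves radially, the trajectory with control $\dot\xi$ is $\exp(\xi_1(t)\hat X_1+\xi_2(t)\hat X_2)(0)$, with components taken in the orthonormal frame. Its endpoint is also reached by the constant control $\xi(1)$, so $\|\xi(1)\|=1$ by (F3). Hence $|x(t)|\geq ct$ for small $t$, and we may take $x>0$.

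\emph{Step 2: Separation from a branch.} Let $Y$ be a branch. Assume either that $q(t)$ stays in $\Sigma$, or that $Y=0$ and $b(0)=0$. We claim that either $w=0$ for small $t$, or $w/x^r$ tends to a non-zero root of $\varphi_{Y,r}$ for some rational $r\geq1$.

The function $f_Y(0,\eta)=f_0(0,\eta)$ has order $m$. By the theorems of Weierstrass and Puiseux, $f_Y$ is a unit times $\prod_{i=1}^m(\eta-\eta_i(x))$, for complex Puiseux series $\eta_i$. Put $N(x,\psi)=\prod_i(\psi+|\eta_i(x)|)$. Suppose that $w=o(x^r)$, as is the case for $r=1/2$. Let $r'$ be the least order of an $\eta_i$ that exceeds $r$. If there is no finite one, put $r'=\infty$ and $x^{r'}=0$. Choose $C_0$ with $2|\eta_i|\leq C_0x^{r'}$ for all roots of order greater than $r$. Let $\mu\geq0$ be the least number such that
\[
|w|\leq\psi(x):=C_0x^{r'}+\mu x^r\qquad\text{for }0<t\leq\ve.
\]

If $\mu>0$, equality holds at some time $t>0$. For small $\ve$, each $|\eta_i|$ is at that time either at most $|w|/2$ or at least $2|w|$. Hence $|f_Y(x,w)|\geq cN(x,\psi)$. Since $x(t')\leq Cx(t)$ for $t'\leq t$, equation \eqref{dev} gives $|e(t)|\leq Ct\psi N(x,\psi)$. The constants do not depend on $\mu$ or $\ve$, so $f(q(t))\neq0$. If $Y=0$ and $b(0)=0$, then also $b(t)\neq0$ by \eqref{best}, because $\int_0^t|y|\leq Ct\psi$. This contradiction shows that $\mu=0$.

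If $r'=\infty$, then $w=0$. Otherwise $\bar w=w/x^{r'}$ is bounded. By \eqref{small}, we have $f(q)=x^\sigma(\varphi_{Y,r'}(\bar w)+o(1))$. If $Y=0$ and $b(0)=0$, we also have $b=x^{r'}(U\bar w+o(1))$. In either case $\bar w\,\varphi_{Y,r'}(\bar w)\to0$. By continuity, $\bar w$ converges to $0$ or to a root. A non-zero limit requires $r'\geq1$, since $w=O(x)$. If the limit is $0$, repeat the argument with $r'$ in place of $r$. There are finitely many orders, so the claim follows.

\emph{Step 3: Conclusion.} If $b(0)=0$, apply the claim with $Y=0$. Either $y=0$, and the curve lies over a geodesic, or $y\sim cx^r$ with $c\neq0$. In the latter case $b(t)\neq0$ for small $t>0$ by \eqref{best}. So we may assume that $q(t)$ stays in $\Sigma$.

Suppose that no initial piece lies over a branch. The claim then assigns to each branch $Y$ an exponent $r$ and a non-zero root $c$ of $\varphi_{Y,r}$. Choose $Y$ so that the multiplicity of $c$ is least, and take $Y_1$ from Lemma~\ref{lemma:NP}. Since $y-Y_1=o(x^r)$, the exponent assigned to $Y_1$ exceeds $r$. The root assigned to $Y_1$ therefore has smaller multiplicity, a contradiction. Finally, a minimizer is injective, so it traverses the branch or the geodesic monotonically.
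\end{proof}

\subsubsection{The possible exponents}
Change to coordinates that are orthonormal at the origin, with the $x$-axis tangent to the curve. A branch remains a branch, and now $Y=o(x)$.

\begin{lemma}\label{lemma:cut}
Suppose that the lift of a branch $Y=cx^r+o(x^r)$, $0\leq x\leq\ve$, lies in $\Sigma$ and is a minimizer, where $c\neq0$ and $1<r<2$. Then $r=3/2$ and $q_0$ is a cusp point.
\end{lemma}

\begin{proof}
The curve is not a geodesic, so $f_0\not\equiv0$. Let $\sigma$ and $\varphi$ belong to the zero branch and the exponent $r$. By \eqref{small}, we have $Z_Y=O(x^{\sigma+r+1})$. Hence $f_Y(x,x^r\eta)=x^\sigma(\varphi(c+\eta)+o(1))$. Let $\eta^k$, $k\geq1$, be the highest power of $\eta$ dividing $f_Y$. Then $c$ is a root of $\varphi$ of multiplicity at least $k$.

Let $p\geq2$ be the denominator of $r$. In the monomials $x^iy^j$ with $i+rj=\sigma$, all exponents $j$ are congruent modulo $p$. The roots of $\varphi$, with their multiplicities, are thus invariant under multiplication by $p$-th roots of unity. Therefore
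\begin{equation}\label{degree}
\deg\varphi\geq pk,\qquad\sigma=i+r\deg\varphi\quad\text{for an integer }i\geq0.
\end{equation}
We will show that minimality implies
\begin{equation}\label{balance}
\sigma+r+1\leq(k+2)(2r-1).
\end{equation}
If $p\geq3$, these relations give $(k-3)r+k+3\leq0$, which is false for $k\geq1$ and $r<2$. So $r=3/2$ and $3k\leq\sigma\leq2k+3/2$. Then $k=1$, and \eqref{degree} forces $\deg\varphi=2$ and $\sigma=3$. Giving $x$ and $y$ the weights $1$ and $3/2$, we get
\begin{equation}\label{cusp}
f_0=c_1(y^2-c^2x^3)+\text{terms of weight greater than }3,\qquad c_1\neq0.
\end{equation}
This says that $q_0$ is a cusp point.

To prove \eqref{balance}, replace $Y$ on $[0,\lambda]$ by its chord. The length of a lifted graph is $\int L(x,y,z,y')\,dx$, where $L$ is smooth and $L(0,0,0,y')=\sqrt{1+y'^2}$. On both curves, $y$ and $z$ are $O(\lambda^r)$ and $y'=O(\lambda^{r-1})$. Each length is therefore
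\[
\int_0^\lambda L(x,0,0,0)\,dx+\big(\tfrac12+o(1)\big)\int_0^\lambda y'^2\,dx+O(\lambda^{r+1}).
\]
Since $r+1>2r-1$, the chord saves a length $\big(\frac{c^2(r-1)^2}{2(2r-1)}+o(1)\big)\lambda^{2r-1}$. On the rectangle $0\leq x\leq\lambda$, $|y|\leq C\lambda^r$, we have $f_0=O(\lambda^\sigma)$. So the lift of the chord ends with an error $e_\lambda=O(\lambda^{\sigma+r+1})$ in the fiber.

We repair this error by loops. Write $f_Y=g(x)\eta^k+O(\eta^{k+1})$. By {\sf (S)}, there are $x_1,\dots,x_\nu\in(0,\ve)$ with $g(x_i)\neq0$ at which the values of $\rho$, transported to the endpoint, form a basis. At $x_i$, insert the square loop that passes in the coordinates $(x,w)$ through
\[
(x_i,0),\quad(x_i,\ell),\quad(x_i\pm\ell,\ell),\quad(x_i\pm\ell,0),\quad(x_i,0),
\]
and put $\theta_i=\pm\ell^{k+2}$. By \eqref{dev}, this changes $e$ by $\theta_ig(x_i)\rho/(k+1)+o(|\theta_i|)+O(\ell|e|)$. Between the loops, $e$ follows a smooth flow that fixes $0$ and whose linearization is $\bnabla$-parallel transport. The final error is thus continuous in $\theta\in\real^\nu$ and equal to
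\[
\textstyle\sum_i\theta_iv_i+o(|\theta|)+O(|e_\lambda|),
\]
for a fixed basis $v_1,\dots,v_\nu$. By Brouwer's theorem, it vanishes for some $\theta=O(|e_\lambda|)$. The repair costs a length $O(|e_\lambda|^{1/(k+2)})$. If \eqref{balance} fails, this is $o(\lambda^{2r-1})$, and the curve is not a minimizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}~{\rm (b)}]
Normal minimizers are analytic. For any other minimizer, (F1) gives $fb\equiv0$. Apply Lemma~\ref{lemma:tame} at each time and in both directions. By compactness, we get the stated finite decomposition. At an end of a characteristic arc, Lemma~\ref{lemma:cut} shows that either $Y''$ is bounded, or the end is a cusp point and $Y''=O(x^{-1/2})$. The velocity is accordingly Lipschitz or $\frac12$-H\"older up to that end. At a junction, the one-sided velocities are not independent by (F4), and they are not opposite by (F3). They are unit vectors, so they agree.
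\end{proof}

\subsubsection{Minimality at odd order and at a cusp}
At a cusp point, $f_0$ has the form \eqref{cusp} in suitable coordinates that are orthonormal at the origin. After rescaling the metric, we may take $c=1$. Lemma~\ref{lemma:NP} with $k=1$ and $p=2$ gives a branch $Y=x^{3/2}+O(x^2)$ whose lift lies in $\Sigma$ and satisfies $Z_Y=O(x^4)$.

\begin{lemma}\label{lemma:min}
Sufficiently short initial pieces of the following curves are minimizers:
\begin{enumerate}[\rm (i)]
\item a characteristic arc of odd order $k$, starting at a point $q_0$ where $f_{q_0}$ has order~$k$;
\item the lift of the branch $Y=x^{3/2}+O(x^2)$ at a cusp point.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), choose coordinates, orthonormal at the origin, in which the arc lies over $Y=0$. In both cases extend $Y$ and $Z_Y$ by zero to $x<0$, so that \eqref{dev} holds for all $x$. Let $\gamma(t)=(X(t),Y(X(t)))$, $0\leq t\leq\ve$, be the unit speed parametrization. Then $\dot X=1+o(1)$.

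Suppose that there is a shorter horizontal curve with the same endpoints. Give it constant speed on $[0,\ve]$, write its projection as $(x,y)=\gamma+\delta$, and put
\[
s^2=\frac12\int_0^\ve|\dot\delta|^2\,dt>0.
\]
All $o(1)$ below are as $\ve\to0$, uniformly in the competitor. Note that $s^2=O(\ve)$ and that $w$ is uniformly Lipschitz. Since $Y'=o(1)$,
\begin{equation}\label{apriori}
|\delta|\leq\sqrt2\,s\,t^{1/2},\qquad|w|\leq\tfrac32\,s\,t^{1/2}.
\end{equation}

\emph{Step 1: The two constraints.} The competitor has less energy than $\gamma$. Expand the energy in $\delta$ and integrate by parts, which is allowed because $\ddot\gamma$ is integrable. Since $\int(|\delta|^2+|\delta||\dot\delta|)=O(\ve s^2)$, we get
\[
(1+o(1))s^2\leq\int_0^\ve\langle\nabla_{\dot\gamma}\dot\gamma,\delta\rangle\,dt=\int_0^\ve\kappa\,\big(\delta_y-Y'(X)\delta_x\big)\,dt.
\]
Here we used that $\nabla_{\dot\gamma}\dot\gamma$ is normal to $\gamma$, and $\kappa=(1+o(1))Y''(X)+O(1)$. In case (i), we have $\delta_y=w$ and hence
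\begin{equation}\label{energy1}
s^2\leq C\ve\max|w|.
\end{equation}
In case (ii), we have $\kappa=(\frac34+o(1))t^{-1/2}$. Moreover,
\[
\delta_y-Y'(X)\delta_x-w=Y(X+\delta_x)-Y(X)-Y'(X)\delta_x=O(\delta_x^2X^{-1/2})=O(s^2t^{1/2}).
\]
The middle estimate follows from Taylor's formula if $|\delta_x|\leq X/2$, and from the H\"older continuity of $Y'$ otherwise. With $w_+=\max(w,0)$, we obtain
\begin{equation}\label{energy2}
s^2\leq\big(\tfrac34+o(1)\big)\int_0^\ve t^{-1/2}w_+\,dt.
\end{equation}

The second constraint is $e(0)=e(\ve)=0$. By \eqref{dev} and Gr\"onwall's inequality, $\int A\dot x\,dt=O(\ve\int|A|)$. Since $\dot x=1+o(1)+\dot\delta_x$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{flux}
\Big|\int_0^\ve A\,dt\Big|\leq o(1)\int_0^\ve|A|\,dt+C\Big(s^2\max|A|\int_0^\ve|A|\,dt\Big)^{1/2}.
\end{equation}

\emph{Step 2: Case {\rm (i)}.} Here $A=(v+o(1))w^{k+1}$ for a vector $v\neq0$, and $k+1$ is even. So the left-hand side of \eqref{flux} is at least $\frac12\int|A|$. By \eqref{energy1}, $w\not\equiv0$. Since $w$ is Lipschitz, $\int|A|\geq c\max|w|^{k+2}$. Together with \eqref{energy1}, this gives $s^2\max|A|\leq C\ve\int|A|$, which contradicts \eqref{flux}.

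\emph{Step 3: The constraint in case {\rm (ii)}.} Put
\[
\mu(t)=(t+s)^{3/2}w(t)^2,\qquad I=s^{11/2}+\int_0^\ve\mu\,dt.
\]
For $x\geq0$, \eqref{cusp} gives $\partial_\eta f_Y=2c_1(Y+\eta)+o(|\eta|+x^{3/2})$, and $f_Y(x,0)=0$. Integrating twice, with $v=c_1\rho(q_0)/3$, we find
\[
A=v\,w^2(w+3Y(x))+o\big(w^2(|w|+Y(x))\big).
\]
For $x<0$, we have $f_0=(c_1+o(1))y^2+O(|x|^3)$, so the same formula holds with an extra error $O(|x|^3|w|)$. By \eqref{apriori}, $x<0$ implies that $t$, $x$ and $w$ are all $O(s^2)$, so this error is $O(s^8)$. Also by \eqref{apriori}, $x=t+o(t+s)$ and $|w|\leq C(t+s)^{3/2}$. Altogether,
\begin{equation}\label{Aest}
A=v\,w^2(w+3t^{3/2})+o(\mu)+O(s^8),\qquad|A|\leq C(\mu+s^8).
\end{equation}

The function $w$ is Lipschitz with $w(0)=0$. For each $t$, we thus have $|w|\geq|w(t)|/2$ on a subinterval of $[t/2,t]$ of length $c|w(t)|$. Hence $I\geq c(t+s)^{3/2}|w(t)|^3$, and so $\max\mu\leq CI^{2/3}$. As $s^2\leq s^{1/6}I^{1/3}$, it follows that $s^2\max|A|=o(I)$. Now \eqref{flux} and \eqref{Aest} give
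\[
\int_0^\ve w^2(w+3t^{3/2})\,dt=o(I).
\]
By \eqref{apriori}, the integrand is at least $\mu/2$ for $t\geq s$. For $t\leq s$, both the integrand and $\mu$ are $O(s^{9/2})$. Therefore $I=O(s^{11/2})$, and the integral is $o(s^{11/2})$.

\emph{Step 4: Conclusion in case {\rm (ii)}.} Where $w\geq0$, the integrand is at least $3t^{3/2}w_+^2$. By \eqref{apriori}, it can only be negative for $t\leq s/2$, and there it is at least $-\frac{27}8s^3t^{3/2}$. Since $\frac{27}{20}2^{-5/2}<\frac14$, we get for small $\ve$
\[
3\int_0^\ve t^{3/2}w_+^2\,dt\leq\big(\tfrac{27}{20}2^{-5/2}+o(1)\big)s^{11/2}\leq\tfrac14s^{11/2}.
\]
Use \eqref{apriori} for $t\leq s/4$ and the Cauchy--Schwarz inequality for $t\geq s/4$. This gives
\[
\int_0^\ve t^{-1/2}w_+\,dt\leq\tfrac38s^2+\Big(\int_{s/4}^\infty t^{-5/2}\,dt\Big)^{1/2}\Big(\frac{s^{11/2}}{12}\Big)^{1/2}=\tfrac38s^2+\tfrac23s^2=\tfrac{25}{24}s^2.
\]
Then \eqref{energy2} reads $1\leq\frac{25}{32}+o(1)$, a contradiction.
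\end{proof}

In case (ii), the $y$-component of the velocity is $(\frac32+o(1))t^{1/2}$. This proves Theorem~\ref{th:main}~(c).

\subsubsection{Proof of Theorem~\ref{th:main}~{\rm (a)}}
Suppose that a characteristic arc of odd order does not lie over a geodesic. By analyticity, it has a point as in Lemma~\ref{lemma:min}~(i) where its geodesic curvature is non-zero. A short piece starting there is a minimizer. It does not solve \eqref{Lorentz}, since $\calR=0$ on $\Sigma$.

Conversely, a minimizer that is not normal does not lie over a geodesic. By part (b), it contains a characteristic arc that does not lie over a geodesic. The order $k$ of this arc is finite, for otherwise the arc would minimize length in an integral surface. It remains to rule out that $k$ is even.

Pass to a subarc with non-vanishing geodesic curvature. Take it to be the segment $[0,\ve]$ of the $x$-axis, with $f_0=g(x)y^k+O(y^{k+1})$ and $g$ nowhere zero. For $\eta\in C_c^\infty(0,\ve)$, consider the lift of $y=\lambda\eta(x)$. Its length differs from that of the arc by $-\lambda\int\kappa\eta\,dx+O(\lambda^2)$, where $\kappa$ is nowhere zero. By \eqref{coord}, it ends at
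\[
z=\lambda^{k+1}\int_0^\ve\eta^{k+1}v\,dx+O(\lambda^{k+2}),\qquad v(x)=\frac{g(x)\rho(x,0,0)}{k+1}.
\]
The coordinate fields of $z$ are parallel along the axis. By {\sf (S)}, there are thus $x_1,\dots,x_\nu\in(0,\ve)$ for which the $v(x_i)$ form a basis. Choose $\eta_0$ vanishing near these points, with $\int\kappa\eta_0>0$. Let $\eta_i\geq0$ be bumps of small width $\omega$ around $x_i$ with $\int\eta_i^{k+1}=1$, and note that $\int\eta_i\to0$ as $\omega\to0$.

If $k$ is even, we can put $\eta=\eta_0+\sum_i\theta_i^{1/(k+1)}\eta_i$ for any $\theta\in\real^\nu$. Then $\int\eta^{k+1}v\,dx$ is an invertible affine function of $\theta$, and its zero $\theta_*$ stays bounded as $\omega\to0$. Fix $\omega$ so small that $\int\kappa\eta>0$ whenever $|\theta-\theta_*|\leq1$. For small $\lambda>0$, Brouwer's theorem gives such a $\theta$ for which the lift ends at $z=0$. This lift is shorter than the arc, a contradiction. \qed

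\subsection{Proof of Corollary~\ref{cor:3D}}
Locally, the distribution is an Ehresmann connection with $\nu=1$, although its metric may depend on $z$. Normal minimizers are analytic. The others lie in $\Sigma$ by (F1), which does not involve the metric. Since $b$ never vanishes and $f_0\not\equiv0$, no geodesics of $M$ enter the argument.

The proof of Lemma~\ref{lemma:tame} uses the metric only through (F3) and the boundedness of the velocity. In Lemma~\ref{lemma:cut}, the integrand $L$ was allowed to depend on $z$. The only new effect is that the error $e$ changes the length of the rest of the curve by $O(|e_\lambda|)$, which is less than the cost of the repair. So the proof of Theorem~\ref{th:main}~(b) applies. In the stated example we can take $f=y^2-x^3$, and Lemma~\ref{lemma:min}~(ii) applies with $Y=x^{3/2}$. \qed

\end{document}
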